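\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Leb}{\mathcal{L}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\div}{\nabla\cdot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Heat flow and $L^1$ vorticity]{A heat flow approach to the continuity and Euler equations with $L^1$ vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crippa, Nobili, Seis and Spirito proved that bounded integrable solutions of the continuity equation are unique, Lagrangian and renormalized when the velocity gradient is a singular integral of an $L^1$ function. The first part of this note gives an elementary proof of their theorem. We regularize the equation by the heat flow, average over the smoothing parameter, and integrate by parts. No maximal functions, weak-type estimates or optimal transport are used, and the flow is obtained as a consequence. The second part recovers their application to vanishing viscosity solutions of the 2D Euler equations.
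\end{abstract}

\maketitle

\section{Introduction}

This note is about the continuity equation and the 2D Euler equations for velocity fields whose vorticity is only integrable. Crippa, Nobili, Seis and Spirito \cite{CNSS} showed that the Eulerian and the Lagrangian descriptions still agree at this level of regularity. Our aim is to give a short and self-contained proof of their results.

We begin with the linear problem
\begin{equation}\label{CE}
\left\{\begin{aligned}
\partial_t\rho+\div(u\rho)&=0 &&\text{in }(0,T)\times\R^n,\\
\rho(0,\cdot)&=\rho_0 &&\text{in }\R^n.
\end{aligned}\right.
\end{equation}
For a rough field $u$ it can be read in three ways. A \emph{distributional} solution satisfies the equation against test functions. A \emph{Lagrangian} solution is carried by a flow of $u$. A \emph{renormalized} solution obeys the chain rule
\begin{equation}\label{chain}
\partial_t\beta(\rho)+\div\big(u\beta(\rho)\big)=\big(\beta(\rho)-\rho\beta'(\rho)\big)\div u .
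\end{equation}
For bounded solutions, and under conditions on the divergence and the growth of $u$, these notions agree and lead to a well-posed problem if $u\in L^1(W^{1,1})$, by DiPerna and Lions \cite{DL}, or if $u\in L^1(BV)$, by Ambrosio \cite{A}. Here $L^r(E)$ stands for $L^r((0,T);E)$. Both proofs mollify the equation and estimate a commutator.

An incompressible field with vorticity $\omega\in L^1$ need not belong to either class. Its gradient is a singular integral $K\ast\omega$, which may fail to be locally integrable. The main result of \cite{CNSS} covers such fields.

\begin{theorem}\label{T1}
Let $u\in L^1(L^1_\loc)$ satisfy $\nabla u=K\ast\omega$ with $\omega\in L^1(L^1)$, and let $\div u\in L^1(L^\infty)$.
\begin{enumerate}
\item[(i)] For $\rho_0\in L^1\cap L^\infty$, problem \eqref{CE} has one and only one distributional solution in $L^\infty(L^1\cap L^\infty)$. In this class, distributional, Lagrangian and renormalized solutions are the same.
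\item[(ii)] If $\div u=0$ and $\rho_0\in L^0$, problem \eqref{CE} has one and only one renormalized solution in $L^\infty(L^0)$. In this class, Lagrangian and renormalized solutions are the same.
\end{enumerate}
\end{theorem}

The class $L^0$ and the admissible kernels are defined in Section \ref{S2}. As in \cite{CNSS}, uniqueness in (i) holds without the hypothesis on the divergence. The growth condition $u\in L^{p,\infty}$ of \cite[Theorem 4.1]{CNSS} is not needed.

The proof in \cite{CNSS} has two layers. The first is the theory of Bouchut and Crippa \cite{BC}, which builds on \cite{CDL}. It provides a weak $L^1$ bound for smooth maximal functions of singular integrals, a pointwise bound for the difference quotients of $u$, an interpolation inequality between weak Lebesgue spaces, and the flow. The second is the stability estimate of Seis \cite{S}, which relies on Kantorovich--Rubinstein duality and on the structure of optimal plans for concave costs. For nonnegative solutions the second layer can be replaced by the superposition principle \cite{AC}, but the first one remains. Nguyen's later theory for singular integrals of $BV$ functions \cite{N} rests on still finer maximal estimates. The authors of \cite{CNSS} explain that they take this route because no commutator estimate is in sight.

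We show that a commutator estimate does hold on average over scales, and that it makes both layers unnecessary. Write $f_s=e^{s\Delta}f$. The singular integral enters through the bound $\|\nabla^2u_s\|_{L^1}=o(s^{-1/2})$, from which Duhamel's formula gives
\[
\partial_t\rho_s+\div\big(u_s\rho_s+2s(\nabla\rho_s\cdot\nabla)u_s\big)=o(1)\qquad\text{in }L^1\text{ as }s\to0 .
\]
For convex $\beta$, the second order term changes $\int\beta(\rho_s)\,dx$ at a rate no larger than
\[
2s\int|\nabla u_s|\,\beta''(\rho_s)|\nabla\rho_s|^2\,dx=2s\int|\nabla u_s|\,(\Delta-\partial_s)\beta(\rho_s)\,dx .
\]
We integrate against $ds/s$ and move one derivative onto $|\nabla u_s|$. The same bound on $\nabla^2u_s$ then shows that this rate vanishes on average. Letting $\beta$ tend to the absolute value, we find that every solution conserves its $L^1$ norm.

Several of these ingredients have a history. Ambrosio and Trevisan \cite{AT} estimated commutators by interpolating along the heat semigroup. In turbulence modelling, the term $2s(\nabla\rho_s\cdot\nabla)u_s$ is known as the gradient model \cite{CFR}, and Johnson \cite{J} observed that the error made by Gaussian filtering of a product solves a forced heat equation. The identity for $(\Delta-\partial_s)\beta(\rho_s)$ is classical in Littlewood--Paley theory \cite{St}. Logarithmic averages over scales were used for transport equations in \cite{BJ,L,MS,HS}, and the final comparison of $o(|\log\delta|)$ with $|\log\delta|$ is the one made in \cite{BC,CNSS}. The work closest to ours in method is that of Bru\`e, Colombo, De Philippis and Johansson \cite{BCDJ}. They integrate the Ambrosio--Trevisan commutator against $ds/s$, for divergence-free fields with gradient in $L^p$, $p>1$, or in the Hardy space. What we add is a remainder estimate that involves only $\nabla^2u_s$ (Lemma \ref{Lflux}) and the integration by parts against the weight $|\nabla u_s|$ (Lemma \ref{Lparts}). Together they remove the need for $\nabla u$ to be a function.

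The second result of \cite{CNSS} concerns the 2D Euler equations in vorticity form. Their \emph{viscosity solutions} are the limits of Navier--Stokes vorticities as the viscosity tends to zero.

\begin{theorem}\label{T2}
Every viscosity solution of the 2D Euler equations with initial vorticity in $L^1$ is Lagrangian and renormalized.
\end{theorem}

A precise version is Theorem \ref{TE}. The case of $L^p$ vorticity with $p>1$ goes back to \cite{LMN,CS}. In place of the duality argument of \cite{CS,CNSS}, we compare the vorticity with solutions of a linear equation with smooth data. This also gives strong convergence of the vorticities, which is known; see \cite{CCS,NSW} for such results and for related arguments.

Section \ref{S2} contains the definitions and the estimate on the singular integral. In Section \ref{S3} we expand the regularized flux. Section \ref{S4} proves uniqueness and then the rest of Theorem \ref{T1}, and Section \ref{S5} treats the Euler equations. We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, while $\|\cdot\|_{L^q}$ and $\iint$ refer to $(0,T)\times\R^n$. Matrices and tensors carry the Euclidean norm. The constants in $\lesssim$ depend only on $n$ and on the kernels.

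\section{Notions of solution and singular integrals}\label{S2}

We first fix the three notions of solution. We then derive the properties of $u$ that will be used later.

\subsection{Three notions of solution}
Let $u\in L^1(L^1_\loc)$. Test functions $\phi$ are taken in $C_c^\infty([0,T)\times\R^n)$.

\begin{definition}[Distributional solutions]
A function $\rho\in L^\infty(L^1\cap L^\infty)$ is a distributional solution of \eqref{CE} if, for all $\phi$,
\[
\iint\rho\,(\partial_t\phi+u\cdot\nabla\phi)\,dxdt+\int\rho_0\,\phi(0)\,dx=0 .
\]
\end{definition}

As usual, we work with the representative for which $t\mapsto\rho(t)\in L^\infty$ is weakly* continuous on $[0,T]$. It satisfies $\rho(0)=\rho_0$, and its $L^1$ and $L^\infty$ bounds hold for every $t$.

The class $L^0$ consists of the measurable functions $f:\R^n\to[-\infty,\infty]$ with $\Leb(\{|f|>\lambda\})<\infty$ for all $\lambda>0$. In $L^\infty(L^0)$ these measures are bounded in time for each $\lambda$. We call $\beta\in C^1(\R)$ \emph{admissible} if it vanishes near $0$ and if $\beta(z)$ and $z\beta'(z)$ are bounded. When infinite values occur, $\beta$ is also required to have limits at $\pm\infty$, and $z\beta'(z)$ is read as $0$ there.

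\begin{definition}[Renormalized solutions]
Let $\div u\in L^1(L^1_\loc)$. A function $\rho\in L^\infty(L^0)$ is a renormalized solution of \eqref{CE} if, for all admissible $\beta$ and all $\phi$,
\begin{equation}\label{ren}
\iint\beta(\rho)(\partial_t\phi+u\cdot\nabla\phi)+\big(\beta(\rho)-\rho\beta'(\rho)\big)\phi\,\div u\,dxdt+\int\beta(\rho_0)\phi(0)\,dx=0 .
\end{equation}
\end{definition}

\begin{definition}[Flows and Lagrangian solutions]
A measurable map $X:[0,T]\times\R^n\to\R^n$ is a regular Lagrangian flow of $u$ if, for a.e.\ $x$,
\[
X(t,x)=x+\int_0^tu(\tau,X(\tau,x))\,d\tau\qquad\text{for all }t,
\]
and if $X(t)_\#\Leb\le C\Leb$ with $C$ independent of $t$. Suppose that each $X(t)$ has an a.e.\ inverse $Y(t)$ and a Jacobian $J(t)$, that is, a positive function with $X(t)_\#(J(t)\Leb)=\Leb$. Then $\rho(t)=(\rho_0/J(t))\circ Y(t)$ is called a Lagrangian solution of \eqref{CE}.
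\end{definition}

For integrable data the last formula means $\rho(t)=X(t)_\#\rho_0$.\footnote{In \cite[Section 2.1]{CNSS}, the divergence term of \eqref{ren} is printed with the opposite sign and the compression bound in the opposite direction. We follow \eqref{chain} and the standard convention of \cite{BC}. The flow constructed below satisfies both bounds.}

\subsection{Velocity fields with a singular integral as gradient}
We consider kernels $K\in\mathcal S'(\R^n)$ such that
\begin{itemize}
\item[K1)] $\widehat K\in L^\infty(\R^n)$;
\item[K2)] $K$ is a $C^1$ function on $\R^n\setminus\{0\}$, and $|K(x)|+|x||\nabla K(x)|\le C|x|^{-n}$ there.
\end{itemize}
These are the conditions of \cite{CNSS} without the cancellation condition, which we do not use. For $f\in L^1$, the convolution $K\ast f$ is the tempered distribution with Fourier transform $\widehat K\widehat f$. The hypothesis $\nabla u=K\ast\omega$ is short for
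\begin{equation}\label{H}
u\in L^1(L^1_\loc),\qquad\partial_iu^j=\sum_{\ell=1}^LK^\ell_{ij}\ast\omega^\ell_{ij},\qquad\omega^\ell_{ij}\in L^1(L^1),
\end{equation}
where each kernel satisfies K1) and K2). We suppress the indices from now on.

Let $G_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$. For $s>0$ we set $f_s=G_s\ast f$, the convolution being in space only. Then
\begin{equation}\label{heat}
\partial_sf_s=\Delta f_s,\qquad\|\nabla f_s\|_q\lesssim s^{-1/2}\|f\|_q,\qquad\|\nabla^2f_s\|_q\lesssim s^{-1}\|f\|_q
\end{equation}
for $1\le q\le\infty$. A distribution with tempered gradient is tempered, so $u_s$ is defined at a.e.\ time.

\begin{lemma}\label{Ltheta}
Assume \eqref{H}. Then $\sqrt s\,\|\nabla^2u_s(t)\|_1\lesssim\|\omega(t)\|_1$ for a.e.\ $t$ and all $s>0$, and
\[
\theta(s):=\sup_{0<\sigma\le s}\sqrt\sigma\,\|\nabla^2u_\sigma\|_{L^1}\longrightarrow0\qquad\text{as }s\to0 .
\]
\end{lemma}

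\begin{proof}
We claim that $\|K\ast\nabla G_s\|_1\lesssim s^{-1/2}$. The bounds in K1) and K2) are invariant under $K\mapsto\lambda^nK(\lambda\,\cdot)$, so we may take $s=1$. Fix $\chi\in C_c^\infty$ equal to $1$ near the origin and write
\[
K\ast\nabla G_1=(\chi K)\ast\nabla G_1+\nabla\big((1-\chi)K\big)\ast G_1 .
\]
The Fourier transform of $\chi K$ is a multiple of $\widehat\chi\ast\widehat K$, so it is bounded together with all its derivatives. Hence the first term is a Schwartz function, with seminorms controlled by $\|\widehat K\|_\infty$. The second term is integrable by K2). This proves the claim.

Since $\nabla^2u_s=(K\ast\nabla G_s)\ast\omega$, the first assertion follows. For $h>0$ we also have
\[
\nabla^2u_\sigma=(K\ast\nabla G_\sigma)\ast(\omega-\omega_h)+(K\ast\nabla G_{\sigma+h})\ast\omega ,
\]
and therefore $\theta(s)\lesssim\|\omega-\omega_h\|_{L^1}+\sqrt{s/h}\,\|\omega\|_{L^1}$. Let $s\to0$ and then $h\to0$.
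\end{proof}

We record two consequences. From $u_s-u=\int_0^s\Delta u_\sigma\,d\sigma$ and $\partial_s\nabla u_s=\nabla G_{s/2}\ast\Delta u_{s/2}$ we get
\begin{equation}\label{small}
\|u_s-u\|_{L^1}\lesssim\sqrt s\,\theta(s),\qquad\|\partial_s\nabla u_s\|_{L^1}\lesssim\frac{\theta(s)}s .
\end{equation}
At a.e.\ fixed time the same bounds hold with $\|\omega(t)\|_1$ in place of $\theta(s)$. Moreover,
\begin{equation}\label{lip}
\frac{u_s}{1+|x|}\in L^1(L^\infty),\qquad\nabla^mu_s\in L^1(L^\infty)\quad\text{for all }m\ge1,
\end{equation}
locally uniformly in $s>0$. The bounds on the derivatives follow by Fourier inversion from $|\widehat K\widehat\omega(t)|\lesssim\|\omega(t)\|_1$. The growth bound then follows from
\[
|u_s(t,0)|\lesssim\|u(t)\|_{L^1(B_1)}+\|u_s(t)-u(t)\|_1+\|\nabla u_s(t)\|_\infty .
\]
In particular, $u$ is the sum of the Lipschitz field $u_1$ and an integrable field.

\section{Heat flow regularization of the flux}\label{S3}

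The next lemma takes the place of the commutator lemma of DiPerna and Lions. It makes no use of the continuity equation.

\begin{lemma}\label{Lflux}
Assume \eqref{H}, let $\rho$ be bounded, and define $R^s$ by
\[
(u\rho)_s=u_s\rho_s+2s(\nabla\rho_s\cdot\nabla)u_s+R^s .
\]
Then $\|\div R^s\|_{L^1}\lesssim\|\rho\|_{L^\infty}\,\theta(s)$.
\end{lemma}

\begin{proof}
We argue at a.e.\ fixed time and sum over repeated indices. Put $F^s=u_s\rho_s+2s\,\partial_iu_s\,\partial_i\rho_s$. Any two solutions $f,g$ of the heat equation satisfy $(\partial_s-\Delta)(fg)=-2\,\partial_if\,\partial_ig$. Applying this to both products gives
\[
(\partial_s-\Delta)F^s=-2\,\partial_iu_s\,\partial_i\rho_s+2\,\partial_iu_s\,\partial_i\rho_s-4s\,\partial_{ij}u_s\,\partial_{ij}\rho_s=-4s\,\partial_{ij}u_s\,\partial_{ij}\rho_s .
\]
By \eqref{lip}, $F^s$ is smooth and grows at most linearly, as do its derivatives.

Its initial value is $u\rho$. Indeed, as $\sigma\to0$, we have $\|u_\sigma-u\|_1\to0$ and $\rho_\sigma\to\rho$ boundedly a.e. Also $\sigma|\nabla\rho_\sigma|=O(\sqrt\sigma)$, while $\nabla u_1$ is bounded and $\|\nabla u_\sigma-\nabla u_1\|_1=O(|\log\sigma|)$ by \eqref{small}. Thus $G_{s-\sigma}\ast F^\sigma\to(u\rho)_s$ pointwise. Integrating $\partial_\sigma(G_{s-\sigma}\ast F^\sigma)$ over $(0,s)$, we obtain
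\[
R^s=4\int_0^s\sigma\,G_{s-\sigma}\ast(\partial_{ij}u_\sigma\,\partial_{ij}\rho_\sigma)\,d\sigma .
\]
Now take the divergence, integrate in space and time, and use \eqref{heat}:
\[
\|\div R^s\|_{L^1}\lesssim\int_0^s\frac{\sigma\,\|\nabla^2u_\sigma\|_{L^1}\|\nabla^2\rho_\sigma\|_{L^\infty}}{\sqrt{s-\sigma}}\,d\sigma\lesssim\|\rho\|_{L^\infty}\,\theta(s)\int_0^s\frac{d\sigma}{\sqrt{\sigma(s-\sigma)}} .
\]
The last integral equals $\pi$.
\end{proof}

\section{Uniqueness of distributional solutions}\label{S4}

Uniqueness follows from a conservation law that requires nothing of the divergence.

\begin{theorem}\label{TL1}
Assume \eqref{H}. Every distributional solution $\rho\in L^\infty(L^1\cap L^\infty)$ of \eqref{CE} satisfies
\[
\|\rho(t)\|_1=\|\rho_0\|_1\qquad\text{for all }t\in[0,T].
\]
In particular, there is at most one such solution for each initial datum.
\end{theorem}

If the divergence is bounded, this conservation law also produces the flow.

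\begin{corollary}\label{Cflow}
Assume \eqref{H} and $\div u\in L^1(L^\infty)$. Then $u$ has a unique regular Lagrangian flow $X$. Each $X(t)$ is a.e.\ invertible, with Jacobian
\begin{equation}\label{jac}
J(t,x)=\exp\int_0^t(\div u)(\tau,X(\tau,x))\,d\tau .
\end{equation}
\end{corollary}

The corollary is originally due to Bouchut and Crippa \cite{BC}. We derive it from Theorem \ref{TL1} in Subsection \ref{SSflow}, where we also complete the proof of Theorem \ref{T1}. Theorem \ref{TL1} itself rests on the following estimate, which is proved in Subsection \ref{SSprop}.

\begin{prop}\label{P}
In the setting of Theorem \ref{TL1}, let $M=\|\rho\|_{L^\infty}$ and $A=\|\nabla u_1\|_{L^1(L^\infty)}\|\rho\|_{L^\infty(L^1)}$. Then, for all $t\in[0,T]$ and $0<\delta<1$,
\[
\int_\delta^1\Big|\,\|\rho_s(t)\|_1-\|\rho_s(0)\|_1\Big|\,\frac{ds}s\lesssim A+M\int_\delta^1\theta(s)\,\frac{ds}s .
\]
\end{prop}

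\begin{proof}[Proof of Theorem \ref{TL1}]
Divide by $|\log\delta|=\int_\delta^1ds/s$ and let $\delta\to0$. The left-hand side tends to $\big|\|\rho(t)\|_1-\|\rho_0\|_1\big|$, because $f_s\to f$ in $L^1$ for every $f\in L^1$. The right-hand side tends to $0$ by Lemma \ref{Ltheta}. For uniqueness, apply this to the difference of two solutions.
\end{proof}

\subsection{Proof of Proposition \ref{P}}\label{SSprop}
For $\eps>0$ let $\beta(z)=\sqrt{z^2+\eps^2}-\eps$. This function is convex, and
\[
0\le\beta(z)\le|z|,\qquad|\beta'(z)|\le1,\qquad|\beta(z)-z\beta'(z)|\le\min\{\eps,|z|\}.
\]
We first bound the change of $\int\beta(\rho_s)\,dx$ in terms of
\[
D(s)=\iint|\nabla u_s|\,\beta''(\rho_s)|\nabla\rho_s|^2\,dxdt .
\]

\begin{lemma}\label{Lrate}
For all $t\in[0,T]$ and $s>0$,
\[
\Big|\int\beta(\rho_s(t))-\beta(\rho_s(0))\,dx\Big|\lesssim sD(s)+M\theta(s)+\iint\min\{\eps,|\rho_s|\}\,|\div u_s|\,dxdt .
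\]
\end{lemma}

\begin{proof}
By \eqref{small} and \eqref{lip}, $u\rho/(1+|x|)$ is integrable. We may therefore test the equation with Gaussians, which gives $\partial_t\rho_s+\div(u\rho)_s=0$. Insert the expansion of Lemma \ref{Lflux} and multiply by $\beta'(\rho_s)$. With $V=2s(\nabla\rho_s\cdot\nabla)u_s$, the result is
\begin{multline*}
\partial_t\beta(\rho_s)+\div\big(u_s\beta(\rho_s)+\beta'(\rho_s)V\big)\\
=\beta''(\rho_s)\nabla\rho_s\cdot V-\beta'(\rho_s)\,\div R^s+\big(\beta(\rho_s)-\rho_s\beta'(\rho_s)\big)\div u_s .
\end{multline*}
By \eqref{lip}, the flux on the left is integrable after division by $1+|x|$. It thus disappears when we integrate over $(0,t)\times\R^n$ against a cutoff $\chi(x/r)$ and let $r\to\infty$. The three terms on the right are bounded in $L^1$ by the three terms in the statement, the second one by Lemma \ref{Lflux}.
\end{proof}

We do not claim that $sD(s)$ tends to zero. Its average with respect to $ds/s$ does, uniformly in $\eps$.

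\begin{lemma}\label{Lparts}
For $0<\delta<1$,
\[
\int_\delta^1D(s)\,ds\lesssim A+M\int_\delta^1\theta(s)\,\frac{ds}s .
\]
\end{lemma}

\begin{proof}
Set $w^s=|\nabla u_s|$ and $b^s=\beta(\rho_s)$. Since $\rho_s$ solves the heat equation,
\[
\beta''(\rho_s)|\nabla\rho_s|^2=(\Delta-\partial_s)b^s .
\]
At a.e.\ time, $w$ is bounded and Lipschitz in $(s,x)\in[\delta,1]\times\R^n$, while $b$ and its derivatives are integrable there. We integrate by parts once in $s$ and once in $x$, and drop the nonpositive boundary term at $s=1$:
\[
\int_\delta^1D(s)\,ds\le\iint w^\delta b^\delta\,dxdt+\int_\delta^1\!\iint b^s\,\partial_sw^s-\nabla b^s\cdot\nabla w^s\,dxdt\,ds .
\]
We have $0\le b^s\le M$ and $|\nabla b^s|\lesssim M/\sqrt s$. By \eqref{small} and the definition of $\theta$,
\[
\|\partial_sw^s\|_{L^1}\le\|\partial_s\nabla u_s\|_{L^1}\lesssim\frac{\theta(s)}s,\qquad\|\nabla w^s\|_{L^1}\le\|\nabla^2u_s\|_{L^1}\le\frac{\theta(s)}{\sqrt s}.
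\]
This bounds the last integral by a multiple of $M\int_\delta^1\theta(s)\,ds/s$. For the boundary term we use $w^\delta\le w^1+\int_\delta^1|\partial_sw^s|\,ds$ and $b^\delta\le|\rho_\delta|\le M$, which give
\[
\iint w^\delta b^\delta\,dxdt\le A+M\int_\delta^1\|\partial_sw^s\|_{L^1}\,ds\lesssim A+M\int_\delta^1\theta(s)\,\frac{ds}s .\qedhere
\]
\end{proof}

Now integrate the inequality of Lemma \ref{Lrate} against $ds/s$ over $(\delta,1)$, apply Lemma \ref{Lparts}, and let $\eps\to0$. The term containing $\min\{\eps,|\rho_s|\}$ vanishes by dominated convergence and \eqref{lip}, and $\beta(z)$ increases to $|z|$. This proves Proposition \ref{P}, and with it the uniqueness of distributional solutions.

\subsection{Lagrangian and renormalized solutions}\label{SSflow}
What remains is a soft argument, in the spirit of the passage from the equation to the flow in \cite{DL,A}. The point is that a positive isometry of $L^1$ keeps disjoint sets disjoint.

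\begin{proof}[Proof of Corollary \ref{Cflow}]
Let $\Lambda=\exp\|\div u\|_{L^1(L^\infty)}$. By \eqref{lip}, each field $u_s$, $0<s\le1$, has a classical flow $X^s$, with inverse $Y^s$ and Jacobian $J^s\in[\Lambda^{-1},\Lambda]$. The map $Y^s(t)$ is the flow at time $t$ of the reversed field $\tau\mapsto-u_s(t-\tau)$. Since reversal preserves our hypotheses, the roles of $X^s(t)$ and $Y^s(t)$ can be exchanged.

Put $v^s=u_s-u_1$ and $C_1=\exp\|\nabla u_1\|_{L^1(L^\infty)}$. Gronwall's lemma gives
\begin{equation}\label{gron}
\sup_t|X^s-X^\sigma|\le C_1\int_0^T|v^s(\tau,X^s)-v^\sigma(\tau,X^\sigma)|\,d\tau .
\end{equation}
Taking $\sigma=1$ and using \eqref{small}, we see that $\|X^s(t)-X^1(t)\|_1$ is bounded. The maps $X^s(t)$ are therefore \emph{tight}: on each ball, the measure of $\{|X^s(t)|>r\}$ tends to $0$ as $r\to\infty$, uniformly in $s$. The same is true of $Y^s(t)$.

\emph{Step 1. Convergence of the densities.} For $\rho_0\in L^1\cap L^\infty$, the functions $X^s(t)_\#\rho_0$ solve \eqref{CE} with velocity $u_s$ and are bounded in $L^\infty(L^1\cap L^\infty)$. Since $\|u_s-u\|_{L^1}\to0$, they are weakly* equicontinuous in time, and every limit point solves \eqref{CE}. By Theorem \ref{TL1} they converge weakly*, for every $t$, to the unique solution $S_t\rho_0$. The operator $S_t$ is linear and positive, and it preserves the $L^1$ norm.

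\emph{Step 2. Convergence of the flows.} Fix $t$, and partition $\R^n$ into congruent cubes $Q$ of diameter $\eta$. Let $E_Q=\{S_t\one_Q>0\}$. For $Q\ne Q'$ we have
\[
\|S_t\one_Q-S_t\one_{Q'}\|_1=\|\one_Q-\one_{Q'}\|_1=\|S_t\one_Q\|_1+\|S_t\one_{Q'}\|_1 ,
\]
so $E_Q\cap E_{Q'}$ is negligible. The density $X^s(t)_\#\one_Q$ has the same mass as its weak* limit, which is carried by $E_Q$. Its mass outside $E_Q$ thus tends to $0$. Since this density is at least $\Lambda^{-1}$ on $\{Y^s(t)\in Q\}$, we get $\Leb(\{Y^s(t)\in Q\}\setminus E_Q)\to0$. Consequently, for $Q\ne Q'$,
\[
\Leb\big(\{Y^s(t)\in Q\}\cap\{Y^\sigma(t)\in Q'\}\big)\to0\qquad\text{as }s,\sigma\to0 .
\]
By tightness, on a given ball only finitely many cubes matter, up to a set of small measure. As $\eta$ is arbitrary, $Y^s(t)$ is locally Cauchy in measure. Call its limit $Y(t)$. By reversal, $X^s(t)$ also converges locally in measure to a map $X(t)$.

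\emph{Step 3. Properties of the limit.} Fatou's lemma gives $X(t)_\#\Leb\le\Lambda\Leb$. Approximating $f$ by functions in $C_c$, we deduce that $f^s(X^s(t))\to f(X(t))$ in $L^1_\loc$ whenever $f^s\to f$ in $L^1$. By tightness this remains true if $f^s\to f$ boundedly a.e. We apply this at a.e.\ time to $v^s$ and to $\div u_s$, and use dominated convergence in time. For every ball $B$, it follows from \eqref{gron} that $X^s$ converges in $L^1(B;C([0,T]))$. We can then pass to the limit in the integral equation for $X^s$ and in the formula for $J^s$. Thus $X$ is a regular Lagrangian flow, and $J^s(t)$ converges locally in measure to the function $J(t)$ in \eqref{jac}.

For $\psi\in C_c(\R^n\times\R^n)$, the change of variables $y=X^s(t,x)$ gives in the limit
\[
\int\psi(x,X(t,x))\,J(t,x)\,dx=\int\psi(Y(t,y),y)\,dy .
\]
The measure represented by both sides is concentrated on $\{y=X(t,x)\}$ and on $\{x=Y(t,y)\}$, and its marginals are $J(t)\Leb$ and $\Leb$. Hence $Y(t)$ is an a.e.\ inverse of $X(t)$, and $X(t)_\#(J(t)\Leb)=\Leb$.

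\emph{Step 4. Uniqueness.} Let $\widetilde X$ be any regular Lagrangian flow and let $\rho_0\in L^1\cap L^\infty$. The chain rule along trajectories shows that $\widetilde X(t)_\#\rho_0$ is a distributional solution, and it lies in $L^\infty(L^1\cap L^\infty)$. By Theorem \ref{TL1} it equals $X(t)_\#\rho_0$. So $\int\rho_0f(\widetilde X(t))\,dx=\int\rho_0f(X(t))\,dx$ for all such $\rho_0$ and all $f\in C_c$, which forces $\widetilde X(t)=X(t)$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Corollary \ref{Cflow}, each $\rho_0\in L^0$ has exactly one Lagrangian solution $\rho$. Since $\Lambda^{-1}\le J\le\Lambda$, it lies in $L^\infty(L^0)$, and in $L^\infty(L^1\cap L^\infty)$ if $\rho_0\in L^1\cap L^\infty$. For admissible $\beta$ and a.e.\ $x$, formula \eqref{jac} gives
\begin{multline*}
\frac d{dt}\Big[\beta\Big(\frac{\rho_0}J\Big)J\,\phi(t,X)\Big]\\
=J\,\Big[\beta(\rho)(\partial_t\phi+u\cdot\nabla\phi)+\big(\beta(\rho)-\rho\beta'(\rho)\big)\phi\,\div u\Big](t,X).
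\end{multline*}
Integrating in $t$ and $x$ and changing variables, we obtain \eqref{ren}. So $\rho$ is renormalized.

(i) Every renormalized solution in $L^\infty(L^1\cap L^\infty)$ is distributional. To see this, use in \eqref{ren} admissible functions $\beta^j$ with slope bounded by $2$ and with $\beta^j(z)=z$ for $1/j\le|z|\le j$, and let $j\to\infty$. Thus the Lagrangian solution exists, Lagrangian implies renormalized, and renormalized implies distributional. By Theorem \ref{TL1} there is at most one distributional solution, so the three notions coincide.

(ii) Let $\div u=0$, and let $\widetilde\rho\in L^\infty(L^0)$ be a renormalized solution. For admissible $\beta$, both $\beta(\widetilde\rho)$ and $\beta(\rho)$ are distributional solutions in $L^\infty(L^1\cap L^\infty)$ with datum $\beta(\rho_0)$. They agree by Theorem \ref{TL1}. Countably many admissible functions separate the points of $[-\infty,\infty]$, so $\widetilde\rho=\rho$.
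\end{proof}

\section{Vanishing viscosity for the 2D Euler equations}\label{S5}

Let $n=2$ and let $k(x)=x^\perp/(2\pi|x|^2)$ be the Biot--Savart kernel. The entries of $\nabla k$ satisfy K1) and K2), and $k\in L^1+L^\infty$. So for $\omega\in L^\infty(L^1)$ the field $u=k\ast\omega$ is divergence-free and satisfies \eqref{H}. We call $\omega$ a Lagrangian or renormalized solution of the Euler equations if it is such a solution of \eqref{CE} with this velocity.

For $\nu>0$ and $\omega_0^\nu\in C_c^\infty(\R^2)$, let $\omega^\nu$ be the global smooth solution of the Navier--Stokes equations
\[
\partial_t\omega^\nu+u^\nu\cdot\nabla\omega^\nu=\nu\Delta\omega^\nu,\qquad u^\nu=k\ast\omega^\nu,\qquad\omega^\nu(0)=\omega^\nu_0 ;
\]
see \cite[Chapter 3]{MB}. The following statement contains Theorem \ref{T2}.

\begin{theorem}\label{TE}
Suppose that $\omega_0^\nu\to\omega_0$ in $L^1(\R^2)$ along a sequence $\nu\to0$. There are a subsequence and $\omega\in L^\infty(L^1)$ such that, with $u=k\ast\omega$,
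\[
\omega^\nu(t)\to\omega(t)\ \text{ in }L^1\text{ for every }t,\qquad u^\nu\to u\ \text{ in }L^q(L^q_\loc)\text{ for }1\le q<2 .
\]
The limit is a Lagrangian and renormalized solution of the Euler equations with datum $\omega_0$.
\end{theorem}

The remaining assertions of \cite[Theorem 5.1]{CNSS} follow at once. Dominated convergence gives $\omega^\nu\to\omega$ in duality with $L^1(L^\infty)$, and $u\in L^\infty(L^{2,\infty})$ because $k\in L^{2,\infty}$. Suppose in addition, as is done there, that the data are supported in a fixed compact set and are bounded in $H^{-1}_\loc$. Then the classical energy estimate \cite[Section 2A]{DM} bounds $u^\nu$ in $L^\infty(L^2_\loc)$ uniformly in $\nu$, and $u$ inherits this bound.

\begin{proof}
Choose $g^j\in C_c^\infty$ with $g^j\to\omega_0$ in $L^1$, and let $a^{j,\nu}$ solve the linear problem
\[
\partial_ta+u^\nu\cdot\nabla a=\nu\Delta a,\qquad a(0)=g^j .
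\]
Its drift is smooth, bounded and divergence-free, so this evolution increases no $L^q$ norm. In particular, for all $t$,
\begin{equation}\label{comp}
\|\omega^\nu(t)-a^{j,\nu}(t)\|_1\le\|\omega_0^\nu-g^j\|_1,\qquad\|a^{i,\nu}(t)-a^{j,\nu}(t)\|_1\le\|g^i-g^j\|_1 .
\end{equation}

\emph{Step 1. Compactness.} The fields $u^\nu$ are bounded in $L^\infty(L^1+L^\infty)$. For fixed $j$ and $\psi\in C_c^\infty(\R^2)$, the functions $t\mapsto\int a^{j,\nu}\psi\,dx$ are therefore uniformly Lipschitz. Along a diagonal subsequence, $a^{j,\nu}(t)\rightharpoonup a^j(t)$ in $L^2$ for all $j$ and $t$. By \eqref{comp}, $a^j(t)$ converges in $L^1$, uniformly in $t$, to some $\omega(t)$. Again by \eqref{comp}, $\omega^\nu(t)\to\omega(t)$ in duality with $C_0(\R^2)$.

For $1\le q<2$, split $k=k'+k''$ with $k'\in C_0$ and $\|k''\|_q$ arbitrarily small. Then $k'\ast\omega^\nu\to k'\ast\omega$ pointwise and boundedly, while $k''\ast(\omega^\nu-\omega)$ is uniformly small in $L^\infty(L^q)$. Hence $u^\nu\to u=k\ast\omega$ in $L^q(L^q_\loc)$.

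\emph{Step 2. Identification of the limit.} By Step 1, $a^j\in L^\infty(L^1\cap L^\infty)$ is a distributional solution of \eqref{CE} with velocity $u$ and datum $g^j$. Theorem \ref{T1} gives $a^j(t)=g^j\circ Y(t)$, where $Y(t)$ is the inverse of the measure preserving flow of $u$. Letting $j\to\infty$, we find $\omega(t)=\omega_0\circ Y(t)$. So $\omega$ is Lagrangian, and it is renormalized by Theorem \ref{T1}(ii).

Finally, $\|a^{j,\nu}(t)\|_q\le\|g^j\|_q=\|a^j(t)\|_q$ for $q=1,2$. The case $q=2$ turns the weak convergence of $a^{j,\nu}(t)$ into strong convergence in $L^2$, and the case $q=1$ then gives convergence in $L^1$. By \eqref{comp}, $\omega^\nu(t)\to\omega(t)$ in $L^1$.
\end{proof}

\end{document}
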